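\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,array}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$\par}

\begin{document}
\title{\textbf{Stringy $E$-functions of $A$-$D$-$E$ singularities\\
by counting jets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\footnotesize\textbf{Abstract}}
\end{center}
{\footnotesize Schepers determined which projective varieties with
$A$-$D$-$E$ singularities have a polynomial stringy $E$-function, and showed
that their stringy Hodge numbers are nonnegative. We give a short proof that
needs no explicit resolution. After writing the singularity as $xy=g(z)$, one
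change of variables and one count of jets yield a single formula for its
contribution, valid for all types and all dimensions $\geq 3$. Polynomiality
is then decided by comparing the number of branches of a plane curve with its
multiplicity. Schepers' explicit formulae follow by substitution.\par}

\section{Introduction}

\head{1.1.} All varieties are complex. The Hodge-Deligne polynomial of a
variety $X$ is
\[ H(X)=\sum_{i,p,q}(-1)^i\,h^{p,q}(H^i_c(X,\C))\,u^pv^q. \]
It is additive on constructible partitions and multiplicative on products,
and its total degree is at most $2\dim X$. Throughout we put
$w=uv=H(\A^1)$.

\head{1.2.} Let $X$ be irreducible with canonical Gorenstein singularities.
Choose a log resolution $Y\to X$, with exceptional components $F_i$
($i\in I$) and discrepancy $K_{Y/X}=\sum a_iF_i$. For $J\subseteq I$, let
$F_J^\circ$ be the set of points of $Y$ that lie on $F_i$ exactly for
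$i\in J$.

\head{Definition.} Batyrev's \emph{stringy $E$-function} of $X$ is
\begin{equation}\label{def}
E_{st}(X)=\sum_{J\subseteq I}H(F_J^\circ)\prod_{j\in J}
\frac{w-1}{w^{a_j+1}-1}.
\end{equation}

It does not depend on $Y$ \cite[Theorem 3.4]{Ba}. If the singularities are
isolated, we take $Y\to X$ to be an isomorphism over the nonsingular part
$X_{ns}$. Then
\[ E_{st}(X)=H(X_{ns})+\sum_{\xi\text{ singular}}S_\xi, \]
where the \emph{contribution} $S_\xi$ collects the strata above $\xi$. It
depends only on the analytic germ $(X,\xi)$. Indeed, isomorphic germs have a
common \'etale neighbourhood \cite[Corollary 2.6]{Ar}, and an \'etale base
change of $Y\to X$ alters neither the strata above $\xi$ nor the $a_i$.

\head{1.3.} For $X$ projective of dimension $d$ one has the duality
\cite[Theorem 3.7]{Ba}
\begin{equation}\label{dual}
E_{st}(X;u,v)=w^dE_{st}(X;u^{-1},v^{-1}).
\end{equation}
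When $E_{st}(X)$ is a polynomial, the \emph{stringy Hodge numbers} are
defined by $E_{st}(X)=\sum(-1)^{p+q}h^{p,q}_{st}(X)u^pv^q$. Batyrev
conjectured their nonnegativity. Schepers and Veys proved it for threefolds
\cite{SV1}, and Satriano and Usatine recently found a counterexample in
higher dimension \cite{SU}.

\head{1.4.} Our aim is a short proof of the main theorem of Schepers
\cite{Sc}.

\head{Theorem.} \textsl{Let $X$ be a singular projective variety of dimension
$d\geq 3$ whose singular points are all of type $A$-$D$-$E$. Then $E_{st}(X)$
is a polynomial precisely when $d=3$ and each singular point is an $A_n$ with
$n$ odd or a $D_n$ with $n$ even. When this holds, $h^{p,q}_{st}(X)\geq 0$
for all $p,q$.}

\head{Remark.} The word `singular' is implicit in \cite{Sc}, as
$E_{st}(X)=H(X)$ for smooth $X$ of any dimension. The word `positive' in the
introduction of \cite{Sc} means nonnegative, as in Theorem 5.2 of that paper.

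\head{1.5.} The proof in \cite{Sc} extends and corrects computations of Dais
and Roczen \cite{DR}. For each type it builds a log resolution, determines
all strata and discrepancies, and sums (\ref{def}). The closest later work is
that of Schepers and Veys \cite{SV2}. Using inversion of adjunction, they
express the contribution of a hypersurface singularity as a residue of the
Hodge zeta function, and they evaluate it by lattice point sums over the
cones dual to the Newton polyhedron. For Brieskorn singularities, which
include $A_n$, $E_6$ and $E_8$, they reduce the result to a finite sum with
recursively defined coefficients.

We use instead that the singularity has an equation $xy=g(z)$, so that
forgetting $y$ maps it birationally to affine space. The change of variables
formula, which already underlies the definition of $E_{st}$, then turns the
contribution into a count of jets of $g$ (Proposition 2.3). Weighted
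homogeneity makes this count elementary (Proposition 3.2). Neither step
distinguishes between the types or the dimensions.

Several of the ideas have earlier sources. Johnson and Koll\'ar \cite{JK}
sort the arcs on $xy=g(z)$ by the orders of $x$ and $y$ to find the
components of the arc space. Proposition 3.2 is a variant for jets of Igusa's
stationary phase formula \cite[\S 10.2]{Ig}, which Z\'u\~niga-Galindo
\cite{Zu} applied to semiquasihomogeneous polynomials; see \cite{NY} for
recent work on such zeta functions. The comparison of $w=0$ with $w=\infty$
is implicit in the way \cite[5.2]{Sc} uses its tables. The final
nonnegativity argument is that of \cite[4.4]{SV2}, and we include it in full.

Section 2 contains the change of variables and Section 3 the count of jets.
In Section 4 we derive the formula, recover the tables of
\cite[Theorem 5.1]{Sc}, and prove the theorem.

\section{$A$-$D$-$E$ singularities and their arcs}

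\head{2.1.} Let $d\geq 3$. The usual equation of a $d$-dimensional
$A$-$D$-$E$ singularity ends with a sum of two squares, which we factor. The
singularity becomes the origin of
\[ X_g=\{xy=g(z)\}\subset\A^{d+1},\qquad
g(z)=f(z_1,z_2)+z_3^2+\cdots+z_{d-1}^2, \]
with $f$ as in the table. Here $r$ is the number of branches of $\{f=0\}$.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & f & (\alpha_1,\alpha_2) & \operatorname{mult}f & r\\ \hline
A_n\ (n\geq 1) & z_1^{n+1}+z_2^2 & (\frac1{n+1},\frac12) & 2 &
 2\ (n\text{ odd}),\ 1\ (n\text{ even})\\
D_n\ (n\geq 4) & z_1^{n-1}+z_1z_2^2 & (\frac1{n-1},\frac{n-2}{2n-2}) & 3 &
 2\ (n\text{ odd}),\ 3\ (n\text{ even})\\
E_6 & z_1^3+z_2^4 & (\frac13,\frac14) & 3 & 1\\
E_7 & z_1^3+z_1z_2^3 & (\frac13,\frac29) & 3 & 2\\
E_8 & z_1^3+z_2^5 & (\frac13,\frac15) & 3 & 1
\end{array} \]
Put $\alpha_i=\frac12$ for $i\geq 3$. Then $g$ is homogeneous of degree $1$
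for the weights $\alpha_i\in(0,1)$, and the origin is its only critical
point. These hypersurface singularities are rational
\cite[Remark 1.10]{DR}, hence canonical. We write $S$ for the contribution of
the origin of $X_g$.

\head{2.2.} We need motivic integration on nonsingular varieties only; see
\cite[\S 6]{Ba}, \cite[\S 3]{DL} or the summary in \cite[3.1--3.8]{Ve}. Let
$\Lambda$ be the completion of $\Z[u,v,w^{-1}]$ in which a series converges
when the total degrees of its terms tend to $-\infty$. It contains $\Z[u,v]$
and the inverses of all $w^j-1$ ($j\geq 1$). On a nonsingular variety $Y$,
the arcs whose $k$-jet lies in a given constructible set $B$ form a
\emph{cylinder}, of measure $\mu=H(B)\,w^{-k\dim Y}\in\Lambda$. We use three
standard facts.
\begin{itemize}
\item[(a)] The measure is countably additive, and the arcs inside a proper
closed subvariety have measure zero.
\item[(b)] If $K=\sum a_iF_i$ is effective with simple normal crossings, then
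the integral of $w^{-\ord K}$ over all arcs on $Y$ is the sum in (\ref{def}).
The arcs centred outside $\bigcup F_i$ give the term $J=\emptyset$.
\item[(c)] If $\psi:Y\to Y'$ is a proper birational morphism of nonsingular
varieties and $C$ is a cylinder on $Y'$, then
$\mu(C)=\int_{\psi^{-1}C}w^{-\ord K_{Y/Y'}}\,d\mu$.
\end{itemize}

\head{2.3.} Let $\J_k\cong\A^{k(d-1)}$ be the space of tuples
$z=(z_1(t),\ldots,z_{d-1}(t))$ of polynomials of degree at most $k$ without
constant term. Put
\[ P_k=w^{-k(d-1)}\,H(\{z\in\J_k\mid\ord g(z)>k\}). \]
This is the measure of the set of arcs on $\A^{d-1}$ with $z(0)=0$ and
$\ord g(z)>k$. In particular $P_0=1$.

\head{Proposition.} \textsl{In $\Lambda$ we have
$S=(w-1)\sum_{k\geq 1}P_k$.}

\head{Proof:} The variety
$\overline X=\{xy_1=g(z)y_0\}\subset\A^d\times\mathbb{P}^1$ contains $X_g$ as
the chart $y_0\neq 0$, and its other chart is nonsingular. Let
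$Y\to\overline X$ be any log resolution that is an isomorphism away from the
singular point, and let $K$ be its discrepancy. The morphism
$\psi=(x,z):Y\to\A^d$ is proper and birational. The canonical sheaf of $X_g$
is generated by $x^{-1}dx\wedge dz_1\wedge\cdots\wedge dz_{d-1}$, so above
$X_g$ we have
\[ K_{Y/\A^d}=K+\operatorname{div}(x). \]
For $k\geq 1$ consider the cylinder
\[ C_k=\{(x,z)\mid \ord x=k,\ z(0)=0,\ \ord g(z)>k\} \]
on $\A^d$. Its measure is $(w-1)w^{-k}P_k$. Because $y=g(z)/x$, the set
$\psi^{-1}C_k$ consists exactly of the arcs on $Y$ that are centred above the
singular point and have $\ord x=k$. Hence (c) gives
\[ (w-1)P_k=w^k\mu(C_k)=\int_{\psi^{-1}C_k}w^{-\ord K}\,d\mu. \]
By (a) and (b), the sum of these integrals over $k\geq 1$ is $S$.\done

\section{The Hodge-Deligne polynomials of the sets of jets}

\head{3.1.} For a polynomial $\phi$ on a vector space $V$ put
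\[ \Delta(\phi)=w\,H(\{\phi=0\})-H(V). \]
For instance, $\Delta(0)=w-1$ on $V=0$, and $\Delta(z^b)=0$ on a line
($b\geq 1$).

\head{Lemma.} \textsl{We have $\Delta(g)=(r-1)(w-1)w^{(d-1)/2}$ for odd $d$,
and $\Delta(g)=0$ for even $d$.}

\head{Proof:} Adding the squares of two new variables to $\phi$ amounts to
adding their product $ss'$. Separating $s\neq 0$ from $s=0$, we get
$H(\{\phi+ss'=0\})=(w-1)H(V)+wH(\{\phi=0\})$, that is,
\begin{equation}\label{squares}
\Delta(\phi+ss')=w\,\Delta(\phi).
\end{equation}
So only $d=3$ and $d=4$ remain. A weighted homogeneous plane curve with $r$
branches is the disjoint union of the origin and $r$ orbits isomorphic to
$\C^*$. For such a curve
\begin{equation}\label{curve}
\Delta=w(1+r(w-1))-w^2=(r-1)(w-1)w.
\end{equation}
For $d=4$, the surface $\{g=0\}$ is Klein's quotient $\C^2/G$ with
$G\subset SL_2(\C)$ finite. Its compactly supported cohomology is
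$H_c^*(\C^2,\C)^G$, so $H(\{g=0\})=w^2$ and $\Delta(g)=0$.\done

\head{3.2.} For $k\geq 0$ define
\[ V_k=\{c\in\C^{d-1}\mid c_i=0\text{ whenever }k\alpha_i\notin\Z\},
\qquad \Delta_k=\Delta(g|_{V_k}). \]

\head{Proposition.} \textsl{For $k\geq 1$ we have
$wP_k-P_{k-1}=\Delta_k\,w^{-\sum_i\lfloor k\alpha_i\rfloor}$.}

\head{Proof:} The condition $\ord g(z)\geq k$ does not involve the
coefficients of $t^k$ in $z$. Therefore
\begin{equation}\label{diff}
w^{k(d-1)}(wP_k-P_{k-1})=w\,H(\{\ord g>k\})-H(\{\ord g\geq k\}),
\end{equation}
where both sets are taken in $\J_k$. We evaluate the right side piece by
piece, according to the value of $\theta=\min_i\,(\ord z_i)/\alpha_i$.

\emph{Jets with $\theta<k$.} Write $z_i=t^{\theta\alpha_i}\zeta_i$. The
$\zeta_i$ are polynomials in a fractional power of $t$, and $c=\zeta(0)$ is
nonzero. So there is a least index $j$ with $\partial_jg(c)\neq 0$. Fixing
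$(\theta,j)$ divides these jets into finitely many constructible pieces.
Consider one of them. By homogeneity,
\[ g(z)=t^\theta g(\zeta),\qquad
\partial_jg(z)=t^{b}\,\partial_jg(\zeta),\quad\text{where }
b=\theta(1-\alpha_j). \]
Thus $b=\ord\partial_jg(z)$ is an integer, and $0<b<k$. For $\lambda\in\C$,
adding $\lambda t^{k-b}$ to $z_j$ adds $\lambda t^{k-\theta}$ to $\zeta_j$.
This preserves $\theta$ and $c$, hence the piece. By Taylor's formula it
changes $g(z)$ by
\[ \lambda\,\partial_jg(c)\,t^k+\text{higher order terms}. \]
Exactly one $\lambda$ therefore cancels the coefficient of $t^k$ in $g(z)$.
Within the piece we obtain
$\{\ord g\geq k\}\cong\A^1\times\{\ord g>k\}$, so the piece contributes $0$
to (\ref{diff}).

\emph{Jets with $\theta\geq k$.} These are the jets
$z_i=c_it^{k\alpha_i}+(\text{terms of degree}>k\alpha_i)$ with $c\in V_k$.
They form the product of $V_k$ with an affine space of dimension
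$k(d-1)-\sum_i\lfloor k\alpha_i\rfloor$. On this set
$g(z)=g(c)t^k+\text{higher order terms}$. So $\ord g\geq k$ always holds, and
$\ord g>k$ means $g(c)=0$. The contribution to (\ref{diff}) is
$\Delta_k\,w^{k(d-1)-\sum_i\lfloor k\alpha_i\rfloor}$.\done

\section{The formula for the contribution and application to stringy Hodge
numbers}

\head{4.1.} Let $N$ be a common denominator of the weights
$\alpha_1,\ldots,\alpha_{d-1}$, and put $M=N\sum_i\alpha_i$.

\head{Theorem.} \textsl{An $A$-$D$-$E$ singularity of dimension $d\geq 3$
contributes}
\begin{equation}\label{main}
S=1+\frac{1}{w^M-1}\sum_{k=0}^{N-1}\Delta_k\,w^{\sum_i\lceil k\alpha_i\rceil}.
\end{equation}

\head{Proof:} By Propositions 2.3 and 3.2,
\[ S=P_0+\sum_{k\geq 1}(wP_k-P_{k-1})
=1+\sum_{k\geq 1}\Delta_k\,w^{-\sum_i\lfloor k\alpha_i\rfloor}. \]
Replacing $k$ by $k+N$ multiplies a term of the last series by $w^{-M}$. So
the series equals
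$(w^M-1)^{-1}\sum_{k=1}^N\Delta_kw^{M-\sum_i\lfloor k\alpha_i\rfloor}$. It
remains to note that $\Delta_k=\Delta_{N-k}$ and
$M-\sum_i\lfloor k\alpha_i\rfloor=\sum_i\lceil(N-k)\alpha_i\rceil$.\done

\head{4.2.} Here we write out (\ref{main}) for each type. This recovers
\cite[Theorem 5.1]{Sc}, where $m=d+1$, and is not needed for Theorem 1.4. Let
$[i_1,\ldots,i_s]$ stand for $w^{i_1(d-2)}+\cdots+w^{i_s(d-2)}$, and let
$[i..j]=[i,i+1,\ldots,j]$, which is $0$ if $j<i$.

\head{Corollary.} \textsl{In every dimension $d\geq 2$ we have
\[ S=1+\frac{w-1}{w^M-1}\bigl(wQ+w^{\lfloor d/2\rfloor}R\bigr), \]
with $N,Q,R$ as below. Here $M=\frac N2(d-2)+1$, except that
$M=\frac N2(d-2)+2$ for $A_{2l}$.}
{\footnotesize
\[ \renewcommand{\arraystretch}{1.4}\setlength{\arraycolsep}{4pt}
\begin{array}{c|c|c|c|c}
 & N & Q & R\ (d\text{ even}) & R\ (d\text{ odd})\\ \hline
A_{2l-1} & 2l & [1..l] & [1..l-1] & 1\\
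A_{2l} & 4l+2 & [1..l]+w[l+2..2l+1] & [1..l]+w[l+1..2l] & 0\\
D_{2l} & 4l-2 & [1..2l-1]+[l] & 0 & 1+[0..l-1]+w[l..2l-2]\\
D_{2l+1} & 4l & [1..2l] & [l] & [0..l-1]+w[l+1..2l-1]\\
E_6 & 12 & [1,3,4,6] & [2,4] & [1]+w[5]\\
E_7 & 18 & [1,3,4,5,6,7,9] & 0 & [0,1,2,4]+w[5,7,8]\\
E_8 & 30 & [1,4,6,7,9,10,12,15] & 0 & [1,2,4,7]+w[8,11,13,14]
\end{array} \]}

\head{Proof:} For $d=2$ the minimal resolution is crepant and its exceptional
locus is a tree of $n$ projective lines. So $S=1+nw$, which is what the table
gives.

Let $d\geq 3$. The $d-3$ squares in $g-f$ all survive on $V_k$ for even $k$,
and none survives for odd $k$. If exactly one of $k\alpha_1,k\alpha_2$ is an
integer, then $f$ restricts to a power $z_i^b$, because for $D_n$ and $E_7$
the condition $k\alpha_2\in\Z$ forces $k\alpha_1\in\Z$. By (\ref{squares}),
(\ref{curve}) and Lemma 3.1, the value of $\Delta_k/(w-1)$ is as follows.
{\small
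\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{integers among }k\alpha_1,k\alpha_2 & k\text{ odd} &
k\text{ even},\ d\text{ even} & k\text{ even},\ d\text{ odd}\\ \hline
\text{neither} & 1 & 0 & w^{(d-3)/2}\\
\text{one} & 0 & (\gcd(b,2)-1)\,w^{(d-2)/2} & 0\\
\text{both} & (r-1)w & 0 & (r-1)\,w^{(d-1)/2}
\end{array} \]}%
The exponent in (\ref{main}) is $(d-2)\lceil k/2\rceil+\varepsilon_k$, where
$\varepsilon_k=\lceil k\alpha_1\rceil+\lceil k\alpha_2\rceil-\lceil
k/2\rceil$. For $A_n$ we have $\varepsilon_k=\lceil k/(n+1)\rceil$. For $D_n$
we have $k\alpha_2=k/2-k/N$, so $\varepsilon_k=\lceil k/(n-1)\rceil$ for even
$k$; for odd $k$ it is $0$ if $k=n-1$ and $1$ otherwise. For $E_6,E_7,E_8$
one evaluates it at $k=0,\ldots,N-1$. On substituting, the odd $k$ give $wQ$
and the even $k$ give $w^{\lfloor d/2\rfloor}R$, with $k$ giving the entry
$\lceil k/2\rceil$ of a bracket.\done

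\head{4.3.} Let $X$ now be as in Theorem 1.4. The next two statements prove
that theorem.

\head{Proposition.} \textsl{$E_{st}(X)$ is a polynomial precisely when $d=3$
and each singular point is an $A_n$ with $n$ odd or a $D_n$ with $n$ even.
Such a point contributes $1+(r-1)w$.}

\head{Proof:} We compute the coefficient of $w$ in two expansions of a
contribution $S$.

\emph{At infinity}, that is, in $\Lambda$. Let $e\geq 2$ be the multiplicity
of $g$. For $k<e$ we have $P_k=1$. For $k\geq e$ the condition $\ord g>k$
defines a proper closed subset of $\J_k$, so $(w-1)P_k$ has total degree at
most $0$. By Proposition 2.3, the coefficient of $w$ is
\[ c_\infty=e-1. \]

\emph{At zero}, that is, in $\Z[[u,v]]$. The terms with $k\geq 1$ in
(\ref{main}) are divisible by $w^{d-1}$, so $S\equiv 1-\Delta(g)$ modulo
$w^2$. By Lemma 3.1, the coefficient of $w$ is
\[ c_0=r-1\quad\text{if }d=3,\qquad c_0=0\quad\text{if }d\geq 4. \]

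Thus $c_0\leq c_\infty$, with equality only if $d=3$ and
$r=\operatorname{mult}f$. By the table in (2.1), this singles out the stated
types. If $E_{st}(X)$ is a polynomial, then so is $\sum_\xi S_\xi$, and the
two expansions of this sum coincide. So equality must hold at every singular
point.

Conversely, let $d=3$ and let the type be $A_{2l-1}$ or $D_{2l+2}$. The
weights are $(1/N,l/N)$, with $N=2l$ or $N=2l+1$ respectively, and $M=l+1$.
For $0<k<N$ the exponent in (\ref{main}) is $1+\lceil k/2\rceil$. For these
$k$ we have $V_k=0$ and $\Delta_k=w-1$, except for even $k$ in type $A$,
where $\Delta_k=\Delta(z_2^2)=0$. Hence each of the exponents $2,\ldots,l+1$
occurs $r-1$ times. As $\Delta_0=(r-1)(w-1)w$, we find
\[ S=1+\frac{(r-1)(w-1)(w+w^2+\cdots+w^{l+1})}{w^{l+1}-1}=1+(r-1)w, \]
which is a polynomial.\done

\head{Theorem.} \textsl{If $E_{st}(X)$ is a polynomial, then
$h^{p,q}_{st}(X)=h^{p,q}(H^{p+q}(X,\C))$ for $p+q\geq 3$. All stringy Hodge
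numbers of $X$ are nonnegative.}

\head{Proof:} By the proposition, $d=3$ and $E_{st}(X)-H(X)$ is an integer
multiple of $w$. So in total degree at least $3$ we may read the coefficients
from $H(X)$.

Since $X$ is projective, $H^i_c(X)=H^i(X)$ has weights at most $i$
\cite[Th\'eor\`eme 8.2.4]{De}. For $i>3$ it is pure of weight $i$, as shown
by Steenbrink \cite[Theorem 1.13]{St}. To see this directly, take a smooth
hyperplane section $Z$ that misses the singular points. The affine threefold
$X\setminus Z$ has no cohomology above degree $3$
\cite[Theorem 3.1.13]{La}, so the Gysin map $H^{i-2}(Z)(-1)\to H^i(X)$ is
onto for $i>3$.

A weight $p+q\geq 3$ can therefore occur only in $H^{p+q}(X)$, and the
coefficient of $u^pv^q$ in $H(X)$ is $(-1)^{p+q}h^{p,q}(H^{p+q}(X,\C))$. This
proves the first claim. The second follows, because
$h^{p,q}_{st}=h^{3-p,3-q}_{st}$ by (\ref{dual}).\done

\head{Example.} For the threefold $A_2$ singularity $xy=z_1^3+z_2^2$ we have
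$N=6$ and $M=5$. Only $k=1$ and $k=5$ contribute to (\ref{main}), so
\[ S=1+\frac{w^2+w^5}{1+w+w^2+w^3+w^4}. \]
Here $c_0=0$ and $c_\infty=1$, since a cusp has one branch and multiplicity
two.

\end{document}
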